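\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Ai}{Ai}
\numberwithin{equation}{section}

\begin{document}

\title[Replicator-mutator equations with general fitness]{Replicator-mutator equations with general fitness: extinction time and Gaussian acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the replicator-mutator equation on the line when the fitness $f$ is neither linear, quadratic nor confining. For a wide class of increasing $f$, we give a formula for the solution at large time: it behaves like the solution of the equation without mutations, started from a modified initial datum. We also compute the extinction time exactly, with no smoothness, monotonicity or growth assumption on $f$. Finally, among functions of regular growth, we prove that all compactly supported data lead to one and the same Gaussian profile if and only if $x^{-3}\ll f'(x)\ll x/(\ln x)^2$. The smoothness threshold for this profile is $C^{3/2}$.
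\end{abstract}

\maketitle

\section{Introduction}

This paper is about the nonlocal equation
\begin{equation}\label{eq}
\partial_tu=\partial_{xx}u+\big(f(x)-\bar u(t)\big)u,\qquad \bar u(t):=\int_\R f(x)u(t,x)\,dx,
\end{equation}
for $t>0$ and $x\in\R$. The unknown is the distribution of a trait in an asexual population, $f$ is the fitness, and the diffusion accounts for mutations. We are interested in fitness functions that push the population to infinity, and for which no change of variables leads back to the heat equation.

The model with $f(x)=x$ is due to Tsimring, Levine and Kessler \cite{TLK}. Biktashev \cite{Bi} showed that the moments of compactly supported solutions become those of a Gaussian. Alfaro and Carles \cite{AC14} then obtained the formula
\[
u(t,x)=\frac{\int e^{-(x-t^2-y)^2/4t}\,e^{ty}u_0(dy)}{\sqrt{4\pi t}\,\int e^{ty}u_0(dy)},
\]
and drew two consequences. The solution lives until the time $\sup\{t:\int e^{ty}u_0(dy)<\infty\}$ and is extinct afterwards. For compactly supported data, it approaches the Gaussian with mean $t^2$ and variance $2t$.

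The cases $f=\pm x^2$ are also exactly solvable \cite{AC17}, and so is the linear case with nonlocal mutations \cite{GHMR}. Confining fitness functions were treated in \cite{AV} by spectral expansion. For other fitness functions increasing towards infinity, the closest results known to us concern the underlying linear equation. Simon \cite{Si} justified the Feynman--Kac formula for subquadratic growth, and Roynette, Vallois and Yor \cite{RVY} studied the normalized weights of decaying potentials. For $f=|x|^p$, $0\le p<2$, Berestycki, Brunet, Harris, Harris and Roberts \cite{BBHHR} found the logarithm of the mass and the position of the population to leading order. Estimates on that scale do not give the shape of the solution. Our aim is to extend the formula of \cite{AC14}, and both of its consequences, to general $f$.

\medskip

In all that follows, $f$ is Borel and locally bounded, and $u_0$ is a probability measure. Let $B$ be the Brownian motion with generator $\partial_{xx}$, and set
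\begin{gather*}
P(t,y,x)\,dx=\E_y\big[e^{\int_0^tf(B_s)ds};\,B_t\in dx\big],\qquad h(t,y)=\int P(t,y,x)\,dx,\\
v(t,x)=\int P(t,y,x)\,u_0(dy),\qquad Z(t)=\int v(t,x)\,dx,\qquad T=\sup\{t\ge0:Z(t)<\infty\}.
\end{gather*}
Thus $v$ is the minimal nonnegative solution of $\partial_tv=\partial_{xx}v+fv$. By \emph{the solution} of \eqref{eq} we mean $u=v/Z$, for $t<T$. It is the limit of the solutions $u_n$ associated with the truncated fitness $f_n=\min(f,n)$, and it is the solution of \cite{AC14} when $f(x)=x$. We do not discuss uniqueness.

The results are stated in Section~\ref{s:results}. In Section~\ref{s:red} we reduce the problem locally to the linear fitness and prove the formula. Section~\ref{s:proofs} deals with the extinction time and the Gaussian profile, and Section~\ref{s:sum} is a summary. Two families of non-Gaussian solutions are described in the appendices.

\section{Main results}\label{s:results}

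We begin with fitness functions whose best values lie at $+\infty$. After a translation and the addition of a constant, we assume
\begin{equation}\label{mono}
f\le f(0)=0\ \text{ on }(-\infty,0],\qquad f\in C^1([0,\infty)),\quad f'>0\ \text{ on }[0,\infty).
\end{equation}
Mutation and selection balance on the length $\ell:=(f')^{-1/3}$. We ask that $f$ look linear on this scale: as $x\to+\infty$,
\begin{equation}\label{scale}
\ell(x)=o(x),\qquad \frac{\ell(x+\xi\ell(x))}{\ell(x)}\to1\quad\text{locally uniformly in }\xi\in\R.
\end{equation}
This holds whenever $f''=o\big((f')^{4/3}\big)$. Examples are $x^p$ with $p>0$, $e^x$, $\ln x$, and $-x^{-q}$ with $0<q<2$.

For $m>0$, let $\psi_m$ be the bounded solution of
\[
\psi_m''=(f(m)-f)\psi_m\ \text{ on }(-\infty,m),\qquad\psi_m(m)=1,
\]
extended by $0$ on $(m,\infty)$. We define
\[
\tilde u_0(x):=\mathbf 1_{x>0}\,f'(x)^{1/3}\int\psi_x(y)\,u_0(dy),\qquad N(t):=\int e^{tf(x)}\tilde u_0(x)\,dx.
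\]

\begin{theorem}[The solution at large time]\label{th:formula}
Assume \eqref{mono}, \eqref{scale}, $T=\infty$, and
\begin{equation}\label{tail}
\int_{(0,\infty)}e^{A\ell(y)^2f(y)}u_0(dy)<\infty\quad\text{for all }A>0.
\end{equation}
Then $N(t)$ is finite, $Z(t)\sim\Ai(0)N(t)$ as $t\to\infty$, where $\Ai$ is the Airy function, and
\[
\Big\|u(t,\cdot)-\frac{e^{tf}\,\tilde u_0}{N(t)}\Big\|_{L^1(\R)}\longrightarrow0.
\]
If $\inf_{[0,\infty)}f'>0$, then \eqref{tail} is automatic, so that every global solution is covered.
\end{theorem}

The function $e^{tf}\tilde u_0/N(t)$ solves \eqref{eq} \emph{without} the diffusion term. Hence the whole long time effect of mutations is to replace $u_0$ by $\tilde u_0$, which is computed from an ordinary differential equation. Limit theorems for pure selection, such as those of \cite{BKR,SY}, can then be applied to $\tilde u_0$. When $f'\to0$, condition \eqref{tail} cannot be dropped (Remark~\ref{r:tail}).

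\medskip

We next compute $T$. Here we only exclude unboundedly deep wells next to high values of $f$: for some $M\ge1$,
\begin{equation}\label{wells}
f(x)>M\ \text{ and }\ |z-x|\le1\quad\Longrightarrow\quad f(z)\ge-M.
\end{equation}
This is true if $f$ is monotone, uniformly continuous, bounded below, or bounded above. An \emph{$E$-subsolution} is a continuous, compactly supported $\phi$ with $0\le\phi\le1$ and $\phi''+f\phi\ge E\phi$ in the sense of distributions. Let $\phi_E$ be the pointwise supremum of all $E$-subsolutions.

\begin{theorem}[The extinction time]\label{th:T}
Under \eqref{wells}, for every $u_0$,
\begin{equation}\label{T}
T=\liminf_{E\to+\infty}\ -\frac1E\ln\int\phi_E(y)\,u_0(dy)\ \in[0,\infty].
\end{equation}
\begin{itemize}
\item[$(i)$] On $(0,T)$, $u$ solves \eqref{eq}, has mass one, and $\int|f|u\in L^1_{\rm loc}([0,T))$.
\item[$(ii)$] No nonnegative solution with $u(t)\in L^1$ and $\bar u\in L^1_{\rm loc}([0,t_1))$ exists on an interval $(0,t_1)$ with $t_1>T$.
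\item[$(iii)$] Extinction occurs after $T$: for each $t>T$, $u_n(t,\cdot)\to0$ in $L^1_{\rm loc}(\R)$.
\end{itemize}
\end{theorem}

For monotone $f$, the formula is explicit in terms of the Agmon distance \cite{Ag}
\[
d_E(y):=\int_{y_+}^\infty\sqrt{(E-f(z))_+}\,dz,\qquad y_+:=\max(y,0).
\]

\begin{corollary}[Monotone fitness]\label{c:T}
Let $f\le f(0)=0$ on $(-\infty,0]$, and let $f$ be nondecreasing on $[0,\infty)$. Then
\[
T=\liminf_{E\to+\infty}\ -\frac1E\ln\int e^{-d_E(y)}u_0(dy).
\]
For compactly supported $u_0$, $T=\liminf d_E(0)/E$, which is infinite if and only if $f(x)=o(x^2)$ at $+\infty$. If $f$ is $C^1$ near $+\infty$ with $f'=o(\sqrt f)$, then $T=\sup\{t\ge0:\int e^{tf}du_0<\infty\}$ for every $u_0$.
\end{corollary}

The last statement contains the criterion of \cite{AC14} and extends it to $x^p$ for all $0<p<2$. For $f=x_+^2$ and compactly supported data we get $T=\pi/4$, the value found in \cite{AC17} for $f=x^2$.

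\medskip

We turn to the shape of the solution. Under \eqref{mono}, consider the travel time
\[
\tau(m):=\int_0^m\frac{dz}{2\sqrt{f(m)-f(z)}}.
\]
In the cases below, $\tau'>0$ near infinity and $\tau\to\infty$. For large $t$, we define $X_t$ and $\sigma_t$ by
\[
\tau(X_t)=t,\qquad\sigma(m):=\big(f'(m)\tau'(m)\big)^{-1/2},\qquad\sigma_t:=\sigma(X_t).
\]
The property we are after is
\begin{equation}\label{gauss}
\sup_{\xi\in\R}\Big|\sigma_t\,u(t,X_t+\sigma_t\xi)-\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\Big|\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
It implies convergence in $L^1$, by Scheff\'e's lemma.

To state an equivalence, we must exclude oscillating $f$. A \emph{Hardy field} is a field of germs at $+\infty$ that is stable under differentiation; we take it to contain $x$. Its elements have eventually constant sign and a limit in $[-\infty,\infty]$. All real functions built from $x$, $\exp$, $\ln$ and algebraic operations belong to such a field \cite{Ro}. We write $a\ll b$ for $a=o(b)$.

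\begin{theorem}[The range of the universal Gaussian]\label{th:range}
Assume \eqref{mono}, $f\in C^2([0,\infty))$, and that the germ of $f$ lies in a Hardy field. The following are equivalent.
\begin{itemize}
\item[$(i)$] $x^{-3}\ll f'(x)\ll x/(\ln x)^2$ as $x\to+\infty$.
\item[$(ii)$] There are Gaussian densities $\mathcal G_t$ such that, for every compactly supported $u_0$, the solution is global and $\|u(t,\cdot)-\mathcal G_t\|_{L^1}\to0$.
\end{itemize}
In this case \eqref{gauss} holds for every compactly supported $u_0$.
\end{theorem}

The upper threshold is therefore not that of global existence. For $f=x^2/(\ln x)^\beta$ with $0<\beta\le2$, compactly supported solutions are global, but they keep a memory of their initial position.

Away from quadratic growth, much less regularity is needed. We refer to \cite{BGT} for regular variation, and we set
\[
I_p:=\frac12\int_0^1\Big(\int_s^1z^{p-1}dz\Big)^{-1/2}ds.
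\]

\begin{theorem}[Acceleration, and the smoothness threshold]\label{th:holder}
Assume \eqref{mono}. Let $f'$ be regularly varying of index $p-1$, with $-2\le p<2$ and $x^3f'(x)\to\infty$. Suppose that, for large $x$,
\begin{equation}\label{holder}
|f'(x)-f'(sx)|\le Cf'(x)(1-s)^\alpha,\qquad\tfrac12\le s\le1.
\end{equation}
If $\alpha>\frac12$, then \eqref{gauss} holds for every compactly supported $u_0$, and
\begin{equation}\label{speed}
\frac{X_t}{f'(X_t)}\sim\frac{t^2}{I_p^2},\qquad\sigma_t^2\sim\frac{2t}{(2-p)I_p^2}.
\end{equation}
This is false for $\alpha=\frac12$. There is then a smooth $f$, with $f'\to1$, for which the solution issued from $\delta_0$ splits into two separate halves at arbitrarily large times and approaches no family of Gaussians.
\end{theorem}

\begin{example}
For $f(x)=x$ we recover $X_t=t^2$ and $\sigma_t^2=2t$. If $f'=x^{p-1}$ near $+\infty$ with $|p|<2$, then $X_t\sim(t/I_p)^{2/(2-p)}$. For $p>0$, this equivalent agrees with the position found in \cite{BBHHR}. In general, \eqref{speed} shows that $X_t/t\to\infty$ if and only if $xf'(x)\to\infty$. The borderline fitness $\ln x$ gives a constant speed: $X_t\sim2t/\sqrt\pi$ and $\sigma_t^2\sim4t/\pi$.
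\end{example}

\section{Reduction to the linear fitness}\label{s:red}

In this section we assume \eqref{mono} and \eqref{scale}. Positive constants $c,C$ may change from line to line.

\subsection{Decomposition at the maximum}

Let $H_m$ be the hitting time of $m$. For $y<m$, set
\[
\rho_{y,m}(s)\,ds=\E_y\big[e^{\int_0^{H_m}f(B)};\,H_m\in ds\big],
\]
and $\rho_{y,m}(s)=0$ for $s\le0$. Then $\rho_{y,m}=\rho_{y,a}*\rho_{a,m}$ for $y<a<m$, and $\psi_m(y)=\int e^{-f(m)s}\rho_{y,m}(s)\,ds$. Cutting a path at its maximum gives the classical identity (see \cite{CFS})
\begin{equation}\label{max}
P(t,y,z)=\int_{\max(y,z)}^\infty K_{t,y}(m,z)\,dm,\qquad K_{t,y}(m,z):=(\rho_{y,m}*\rho_{z,m})(t).
\end{equation}
Here $K_{t,y}\,dm\,dz$ is the weight of the paths with maximum in $dm$ and endpoint in $dz$.

To check \eqref{max}, kill the paths at a level $b$ and take the Laplace transform in $t$ at a large value $E$. Both sides become the Green function $\psi(y)\psi(z)\int_{\max(y,z)}^b\psi^{-2}$, where $\psi''=(E-f)\psi$ and $\psi$ is bounded at $-\infty$.

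\subsection{The Airy scaling}

We use the coordinate $r(x)=\int_0^{x_+}dz/\ell(z)$, its inverse $x(r)$ for $r\ge0$, and the notation $y^{[R]}=x(r(y)+R)$. If $m=x(r)$, $m'=x(r+\eta)$ and $r\to\infty$, then by \eqref{scale}
\[
\frac{\ell(m')}{\ell(m)}\to1,\qquad\frac{m'-m}{\ell(m)}\to\eta,\qquad\ell(m)^2\big(f(m')-f(m)\big)\to\eta.
\]
By continuity it follows that, for each $R\ge0$,
\begin{equation}\label{incr}
f(y^{[R+1]})-f(y^{[R]})\ge c_R\,\ell(y)^{-2},\qquad f(y^{[R]})-f(y)\le C_R\,\ell(y)^{-2},\qquad y\ge0.
\end{equation}

Let $w_m=\psi_m'/\psi_m$. Since $f\le f(z_+)$ on $(-\infty,z]$, comparison with a constant potential gives
\begin{equation}\label{wlow}
w_m(z)\ge\sqrt{f(m)-f(z_+)},\qquad z\le m.
\end{equation}
Together with \eqref{incr}, this yields
\begin{equation}\label{decay}
\psi_m\le e^{-d_{f(m)}},\qquad\psi_m(z)\le Ce^{-c(r(m)-r(z))},\qquad\psi_m(m-\zeta\ell(m))\le Ce^{-c\zeta},
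\end{equation}
the last bound being for $m\ge1$ and $\zeta\ge0$.

Write $\ell=\ell(m)$. The function $F_m(\zeta)=\ell^2(f(m)-f(m-\ell\zeta))$ is nonnegative on $[0,\infty)$, and tends to $\zeta$ locally uniformly as $m\to\infty$. Conditioning on the hitting time, we have
\[
q_m(s,\zeta):=\ell^2e^{-f(m)\ell^2s}\rho_{m-\ell\zeta,m}(\ell^2s)=\frac{\zeta e^{-\zeta^2/4s}}{\sqrt{4\pi s^3}}\ \E\,e^{-\int_0^sF_m(\mathbf b)},
\]
where $\mathbf b$ is a three-dimensional Bessel bridge from $\zeta$ to $0$ of duration $s$. The expectation is at most one, and it converges locally uniformly in $(s,\zeta)$.

Hence $q_m(\cdot,\zeta)\to q(\cdot,\zeta)$ uniformly and in $L^1$, locally uniformly in $\zeta>0$. The limit $q$ is the kernel of the linear fitness, and it is positive for $s>0$. Its integral in $s$ is $\Ai(\zeta)/\Ai(0)$, since this is the bounded solution of $\psi''=\zeta\psi$ equal to $1$ at $0$ (compare \cite{Gr}). Using the differential equation for $\psi_m$, we obtain
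\begin{equation}\label{airy}
\psi_m(m-\ell\zeta)\longrightarrow\Ai(\zeta)/\Ai(0)\quad\text{in }C^1_{\rm loc}([0,\infty)).
\end{equation}

\subsection{A local lemma}

For $u_0=\delta_y$, the candidate approximation is
\[
G_{t,y}(x):=\mathbf 1_{x>0}\,\frac{e^{tf(x)}\psi_x(y)}{\ell(x)},\qquad g_{t,y}(r):=\mathbf 1_{r>0}\,e^{tf(x(r))}\psi_{x(r)}(y),
\]
so that $G_{t,y}\,dx=g_{t,y}\,dr$. We show that $g_{t,y}$ is almost log-convex, and that it determines $K_{t,y}$ wherever it is flat. Integrability will then force it to be flat on most of its mass.

\begin{lemma}\label{l:local}
There are $R_0$ and $C$ such that
\begin{equation}\label{Kbound}
K_{t,y}(m,z)\le C\,\ell(m)^{-1}G_{t,y}(m)\,\psi_m(z)\quad\text{if }m\ge y^{[R_0]}.
\end{equation}
Let $t_n>0$, $y_n\in\R$ and $r_n-r(y_n)\to\infty$. Write $g=g_{t_n,y_n}$, $K=K_{t_n,y_n}$, $m=x(r_n)$, $\ell=\ell(m)$, and $Q_n(\eta)=g(r_n+\eta)/g(r_n)$.
\begin{itemize}
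\item[$(i)$] If $Q_n(\eta)$ and $Q_n(-\eta)$ are bounded, then $\liminf Q_n(\eta)Q_n(-\eta)\ge1$.
\item[$(ii)$] If $Q_n(\eta)\to1$ for all rational $\eta\in(-1,1)$, and if $\zeta_n\to\zeta>0$, then
\[
\ell^2K(m,m-\zeta_n\ell)/g(r_n)\to\kappa(\zeta).
\]
The function $\kappa$ is positive and integrable, and depends neither on $f$ nor on the sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $R>0$ and let $a=m-R\ell$, so that $y_n<a$ for large $n$. Let $S$ be a random time with density proportional to $e^{-f(m)s}\rho_{y_n,a}(s)$, and set $\Theta_n=(t_n-S)/\ell^2$.

For $|\eta|<R$, let $m'=x(r_n+\eta)$ and $\theta_n(\eta)=\ell^2(f(m')-f(m))$, which tends to $\eta$. From $\psi_{m'}(y_n)=\psi_{m'}(a)\int e^{-f(m')s}\rho_{y_n,a}(s)\,ds$ and \eqref{airy},
\begin{equation}\label{Q}
Q_n(\eta)=\frac{\psi_{m'}(a)}{\psi_m(a)}\,\E e^{\theta_n(\eta)\Theta_n}=\Big(\frac{\Ai(R+\eta)}{\Ai(R)}+o(1)\Big)\E e^{\theta_n(\eta)\Theta_n}.
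\end{equation}

For $(i)$, choose $\alpha_n\to\frac12$ with $\alpha_n\theta_n(\eta)+(1-\alpha_n)\theta_n(-\eta)=0$. H\"older's inequality gives
\[
\liminf Q_n(\eta)^{\alpha_n}Q_n(-\eta)^{1-\alpha_n}\ge\frac{\sqrt{\Ai(R+\eta)\Ai(R-\eta)}}{\Ai(R)}.
\]
The right-hand side tends to $1$ as $R\to\infty$, because $(\ln\Ai)''\to0$. Since $Q_n(\pm\eta)$ are bounded, they are then also bounded away from zero, and $(i)$ follows.

Now take $R=1$. Writing $K=\rho_{y_n,a}*\rho_{a,m}*\rho_{z,m}$ with $z=m-\zeta\ell$, we find
\begin{equation}\label{Kexact}
\frac{\ell^2K(m,z)}{g(r_n)}=\frac1{\psi_m(a)}\,\E\big[(q_m(\cdot,1)*q_m(\cdot,\zeta))(\Theta_n)\big].
\end{equation}
This identity holds as soon as $y_n<a$. It implies \eqref{Kbound}, because $q_m(\cdot,1)\le C$, $\int q_m(s,\zeta)\,ds=\psi_m(z)$, and $\psi_m(a)\ge c$ for large $m$.

Under the assumption of $(ii)$, \eqref{Q} gives $\E e^{\theta_n(\eta)\Theta_n}\to\Ai(1)/\Ai(1+\eta)$. So $\Theta_n$ converges in law to a variable $\Theta$ with this Laplace transform on $(-1,1)$. Such a $\Theta$ does exist, since $f(x)=x$, $y_n=0$, $r_n=t_n^2\to\infty$ satisfies the assumption.

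The convolution in \eqref{Kexact} converges uniformly to a bounded continuous function. Hence $(ii)$ holds with
\[
\kappa(\zeta)=\frac{\Ai(0)}{\Ai(1)}\,\E\big[(q(\cdot,1)*q(\cdot,\zeta))(\Theta)\big]\le C\Ai(\zeta).
\]
As $\E e^{\Theta/2}>1$, the event $\Theta>0$ has positive probability, and so $\kappa>0$.
\end{proof}

\subsection{The heat kernel}

Let $\bar\kappa=\int_0^\infty\kappa$.

\begin{proposition}\label{p:kernel}
For every $\eps>0$ there are $R$ and $C$ such that, for all $t>0$ and $y\in\R$ with $G_{t,y}\in L^1$,
\[
\|P(t,y,\cdot)-\bar\kappa\,G_{t,y}\|_{L^1}\le\eps\|G_{t,y}\|_{L^1}+Ce^{tf(y^{[R]})}.
\]
\end{proposition}

\begin{proof}
The paths with maximum at most $y^{[R_0]}$ have total weight at most $e^{tf(y^{[R_0]})}$. By \eqref{Kbound} and \eqref{decay}, the others have weight at most $C\|g_{t,y}\|_{L^1}$.

Suppose that the estimate fails at $(t_n,y_n)$ with $R=C=n$, and write $g_n=g_{t_n,y_n}$. The two bounds above then force
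\begin{equation}\label{far}
e^{t_nf(y_n^{[R]})}=o(\|g_n\|_{L^1})\quad\text{for every }R.
\end{equation}
Consider the probability measure $\mu_n=g_n\,dr/\|g_n\|_{L^1}$. Since $\psi_m\le1$, \eqref{far} shows that $r-r(y_n)\to\infty$ in $\mu_n$-probability.

Fix $\eta$. The random variables $g_n(r\pm\eta)/g_n(r)$ have $\mu_n$-expectation at most one. By Lemma~\ref{l:local}$(i)$, any limit in law $(Q_+,Q_-)$ of this pair satisfies $Q_+Q_-\ge1$. As $\E(Q_++Q_-)\le2$, we get $Q_\pm=1$. Thus $g_n(r+\eta)/g_n(r)\to1$ in probability, and
\begin{equation}\label{flat}
\|g_n(\cdot+\eta)-g_n\|_{L^1}=2\int\big(g_n-g_n(\cdot+\eta)\big)_+=o(\|g_n\|_{L^1}).
\end{equation}

For $r\ge r(y_n)+R_0$ and $m=x(r)$, let $e_n(r)$ be the total variation distance between two measures in $z$:
\begin{itemize}
\item the measure $g_n(r)^{-1}\ell(m)K_{t_n,y_n}(m,z)\,dz$;
\item the image of $\kappa(\zeta)\mathbf 1_{0<\zeta<r}\,d\zeta$ under $\zeta\mapsto x(r-\zeta)$.
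\end{itemize}
By \eqref{Kbound} and \eqref{decay}, $e_n$ is bounded. By dominated convergence, $e_n(r_n)\to0$ along every sequence satisfying the assumption of Lemma~\ref{l:local}$(ii)$. A diagonal argument gives $e_n\to0$ in $\mu_n$-probability, and so $\int e_n\,d\mu_n\to0$.

Insert this in \eqref{max}, with $dm=\ell(m)\,dr$. Up to an error $o(\|g_n\|_{L^1})$, the measure $P(t_n,y_n,z)\,dz$ has, in the coordinate $r>0$, the density $\int_0^\infty g_n(r+\zeta)\kappa(\zeta)\,d\zeta$. By \eqref{flat} and dominated convergence, this density is within $o(\|g_n\|_{L^1})$ of $\bar\kappa g_n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
We have $e^{tf}\tilde u_0=\int G_{t,y}\,u_0(dy)$. By \eqref{decay},
\[
\|G_{t,y}\|_{L^1}\le C\sup_m e^{tf(m)}\psi_m(y)^{1/2}\le Ce^t\sum_{E\in\mathbb N}e^{tE-d_E(y)/2}.
\]
The Cauchy--Schwarz inequality and Corollary~\ref{c:T}, which is proved independently below, give $N(t)<\infty$.

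Fix $y_0\le0$ with $u_0([y_0,\infty))>0$. If $y\ge y_0$ and $y^{[R+1]}\le m\le y^{[R+2]}$, then $\psi_m(y)\ge c_R$. This follows from \eqref{airy} for large $y$, and from continuity for bounded $y$. Therefore
\begin{equation}\label{Glow}
\|G_{t,y}\|_{L^1}\ge c_R\,e^{tf(y^{[R+1]})}\quad(y\ge y_0),\qquad N(t)\ge c_R\,e^{tf(x(R+1))}.
\end{equation}
In particular $\int e^{tf}du_0<\infty$ for all $t$, which gives \eqref{tail} when $\ell$ is bounded.

By Proposition~\ref{p:kernel}, it remains to show that $\int e^{tf(y^{[R]})}u_0(dy)=o(N(t))$ for each $R$. We fix $A>0$, split the integral in three, and use \eqref{incr} and \eqref{Glow}.
\begin{itemize}
\item The part $y\le0$ is at most $e^{tf(x(R))}=o(N(t))$.
\item The part $y>0$, $A\ell(y)^2\le t$, is at most $C_Re^{-c_RA}N(t)$.
\item The remaining part is at most $e^{C_RA}\int_{y>0}e^{A\ell^2f}du_0=o(N(t))$.
\end{itemize}
As $A$ is arbitrary, $\|v(t)-\bar\kappa e^{tf}\tilde u_0\|_{L^1}=o(N(t))$.

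To identify $\bar\kappa$, take $f(x)=x$ and $u_0=\delta_0$. Then $Z(t)=e^{t^3/3}$ and $\Ai(0)N(t)=\int_0^\infty e^{tx}\Ai(x)\,dx\sim e^{t^3/3}$. So $\bar\kappa=\Ai(0)$.
\end{proof}

\begin{remark}[Some tail condition is needed]\label{r:tail}
Let $f=\ln(1+x_+)$ and $u_0=c\sum_{n\ge1}e^{-(n-1/2)f(y_n)}\delta_{y_n}$, with $y_n\to\infty$. Then $T=\infty$ by Corollary~\ref{c:T}. Since $f$ is Lipschitz and $f'\to0$, we have $h(n,y)\le C_ne^{nf(y)}$, and $e^{-nf(y)}P(n,y,y+\cdot)$ tends in $L^1$ to the free heat kernel as $y\to\infty$.

The atom $y_n$ contributes at least $ce^{f(y_n)/2}$ to both $Z(n)$ and $N(n)$, if $y_n$ is large. The contribution of the earlier atoms does not depend on $y_n$. That of the later atoms to $Z(n)$ is at most $1$ if the sequence grows fast enough. For such a sequence, $u(n,\cdot)$ gives mass $\frac12+o(1)$ to $(-\infty,y_n)$, whereas $e^{nf}\tilde u_0/N(n)$ gives it mass $o(1)$.
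\end{remark}

\section{Proofs of the results on extinction and acceleration}\label{s:proofs}

\subsection{The extinction time}

Assume only \eqref{wells}. We shall prove that
\begin{equation}\label{two}
\sup_Ee^{tE}\phi_E(y)\le h(t,y)\le Ce^{Ct}\Big(1+\sum_{E\in\mathbb N}e^{tE+C\sqrt E}\phi_E(y)\Big),
\end{equation}
where $C$ depends only on $M$. Since $\phi_E$ is nonincreasing in $E$, integration against $u_0$ gives \eqref{T}, and shows that $Z$ is locally bounded on $[0,T)$.

The lower bound is the maximum principle for $e^{tE}\phi$ on an interval containing the support of $\phi$. For the upper bound, let $\lambda_V(J)$ be the largest Dirichlet eigenvalue of $\partial_{xx}+V$ on $J$. For integers $E>M$, define the closed set
\[
\Sigma_E=\big\{x:\ \lambda_f\big((x-\tfrac14,x+\tfrac14)\big)\ge E\big\},
\]
and let $S_E$ be its hitting time. Any bounded interval is disjoint from $\Sigma_E$ for large $E$.

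\emph{Step 1: for $x\in\Sigma_E$, there is an $E$-subsolution $\varphi_x$ with $\varphi_x(x)\ge ce^{-C\sqrt E}$.}
The function $f$ exceeds $M$ somewhere in $(x-\frac14,x+\frac14)$, so $f\ge-M$ on $J=(x-\frac12,x+\frac12)$. Choose $\theta\in(0,1]$ such that $V=\theta f-(1-\theta)M$ has $\lambda_V(J)=E$. Let $\varphi_x$ be the principal eigenfunction with maximum $1$, extended by zero. It is an $E$-subsolution, because $V\le f$ on $J$.

Moreover $\varphi_x''\le\mu^2\varphi_x$ on $J$, with $\mu^2=E+M$. We compare with a hyperbolic sine between the maximum point and the end of $J$ lying beyond $x$. This gives $\varphi_x(x)\ge\sinh(\mu/2)/\sinh\mu$.

\emph{Step 2: there is an absolute constant $c_0$ such that, with $E'=E+c_0+2$,}
\begin{equation}\label{stop}
\E_x\big[e^{\int_0^S(f(B)-E')};\,S<\infty\big]\le CE^2\quad\text{for all $x$ and all stopping times }S\le S_E.
\end{equation}
Let $V=\max(f,-M)$ outside $\Sigma_E$, and $V=-M$ on $\Sigma_E$. We claim that $\lambda_V(J)\le E$ for every open interval $J$ of length $\frac14$. This is clear if $V\le M$ on $J$. Otherwise $J$ contains a point $x\notin\Sigma_E$ with $f(x)>M$. Then $V\le f$ on $J$ by \eqref{wells}, and $J\subset(x-\frac14,x+\frac14)$, which proves the claim. A quadratic partition of unity (the IMS formula) now gives $\lambda_V(J)\le E+c_0$ for all bounded intervals.

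Let $W$ solve $(E'-\partial_{xx}-V)W=1$ on $(-n,n)$ with Dirichlet conditions, and let $\omega=e^{-|x-x_0|}$. Multiplying by $\omega^2W$, we get
\[
\int\big((\omega W)'\big)^2+(E'-1-V)(\omega W)^2=\int\omega^2W.
\]
Hence $\|\omega W\|_{L^2}\le\|\omega\|_{L^2}=1$. The increasing limit as $n\to\infty$, still denoted by $W$, solves the equation on $\R$ and obeys the same bound.

Let $\mu^2=E'+M$. As $V\ge-M$, we have $W\ge\mu^{-2}$ and $W''\le\mu^2W$. Thus $(W'/W)'\le\mu^2-(W'/W)^2$ on the whole line, which forces $|W'|\le\mu W$. The weighted bound then gives $W(x_0)^2\le1+\mu$ for all $x_0$. So $\sup W/\inf W\le CE^2$. Since $f\le V$ outside $\Sigma_E$, \eqref{stop} follows by stopping the supermartingale $e^{\int_0^s(V(B)-E')}W(B_s)$.

\emph{Step 3: $\Psi_E(y):=\E_y[e^{\int_0^{S_E}(f(B)-E')};S_E<\infty]\le Ce^{C\sqrt E}\phi_E(y)$.}
For $y\in\Sigma_E$, this is Step~1. Otherwise, let $(a,b)$ be the component of $\R\setminus\Sigma_E$ containing $y$. By symmetry, it is enough to bound the contribution of the paths that leave through $b<\infty$.

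Fix $a<a'<y$, and let $\Psi(z)=\E_z[e^{\int_0^{H_b}(f(B)-E')};H_b<H_{a'}]$. Then $\Psi''+f\Psi=E'\Psi$ on $(a',b)$, $\Psi(a')=0$, $\Psi(b)=1$, and $\Psi\le CE^2$ by \eqref{stop}. Consider the function equal to $\max(\varphi_b,\varphi_b(b)\Psi)$ on $(a',b)$ and to $\varphi_b$ elsewhere. It is continuous. At $a'$ and $b$ it touches $\varphi_b$ from above, so any new kink is convex. After division by $CE^2$, it is therefore an $E$-subsolution. We conclude by Step~1, letting $a'\downarrow a$.

\emph{Step 4: conclusion.}
Let $E_0$ be the first integer above $M$. Split the expectation $h(t,y)$ according to the events $\{t<S_{E_0}\}$ and $\{S_E\le t<S_{E+1}\}$, $E\ge E_0$. By \eqref{stop}, the first event contributes at most $Ce^{Ct}$. By the Markov property at $S_E$ and \eqref{stop} at level $E+1$, the event of index $E$ contributes at most $CE^2e^{t(E'+1)}\Psi_E(y)$. With Step~3, this proves \eqref{two}.

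\begin{proof}[End of the proof of Theorem~\ref{th:T}]
Let $v_n\uparrow v$ and $Z_n\uparrow Z$ correspond to $f_n$, $n>M$, which satisfies \eqref{wells} with the same $M$. If $\chi$ is bounded together with its first two derivatives, It\^o's formula gives
\begin{equation}\label{test}
\int\chi v_n(t)=\int\chi\,du_0+\int_0^t\!\!\int(\chi''+f_n\chi)v_n.
\end{equation}
By \eqref{wells}, there is such a function $\chi_0$, with values in $[0,1]$, such that $\chi_0=1$ on $\{f>M\}$ and $f\ge-M$ on $\{\chi_0>0\}$. Set $L_n=\int_0^tZ_n$.

$(i)$ Taking $\chi=\chi_0$ gives $\int_0^t\int(f_n)_+v_n\le Z_n(t)+CL_n$. Taking $\chi=1$ then bounds the negative part. For $t<T$ we may thus pass to the limit, and $Z(t)=1+\int_0^t\int fv$ with an absolutely convergent integral. So $\bar u=Z'/Z$, and $u=v/Z$ solves \eqref{eq}.

$(ii)$ If $u$ is any such solution, then $ue^{\int_0^t\bar u}$ is a nonnegative solution of the linear equation. It dominates the Dirichlet solutions on bounded intervals, hence also $v$. So $Z$ is finite on $(0,t_1)$.

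$(iii)$ Let $t>T$, so that $Z_n(t)\to\infty$. By \eqref{test} with compactly supported $\chi$, it suffices to prove that $L_n=o(Z_n(t))$. Using $\chi_0$ on $[s,t]$ and $1-\chi_0$ on $[0,s]$, we get $Z_n(s)\le1+Z_n(t)+CL_n$ for $s\le t$. Both sides of \eqref{two}, applied to $f_n$, give
\[
\sup_{s\le t-\eps}Z_n(s)\le C+C\sum_{E\in\mathbb N}e^{(t-\eps)E+C\sqrt E}\min\big(1,e^{-tE}Z_n(t)\big)=o(Z_n(t)).
\]
Hence $L_n\le o(Z_n(t))+\eps(1+Z_n(t)+CL_n)$ for every small $\eps>0$, and we are done.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:T}]
Condition \eqref{wells} holds, and we may assume that $f$ is unbounded above. Let $b_E=\inf\{x\ge0:f(x)\ge E\}$, for large $E$. The function $\exp\big(-\int_y^{b_E}\sqrt{E-f(z_+)}\,dz\big)$ is a supersolution on $(-\infty,b_E)$, since the integrand is nonincreasing. The maximum principle gives $\phi_E\le e^{-d_E}$.

Conversely, fix $y_0\le0$ with $u_0([y_0,\infty))>0$, and set $a=y_0-1$, $b=b_E+1$. The function $\varphi=\cos(\frac\pi2(x-b))\mathbf 1_{|x-b|\le1}$ and its right translates are $(E-3)$-subsolutions. So $\phi_{E-3}=1$ on $[b,\infty)$.

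On $(a,b)$, let $k^2=\max(1,E-\inf_{[x,\infty)}f)$, and solve $\psi''=k^2\psi$ with $\psi(a)=0$ and $\psi(b)=1$. Gluing $\psi$ to $\varphi$ as in Step~3 gives $\phi_{E-3}\ge\psi$.

The function $w=\psi'/\psi$ solves $w'=k^2-w^2$, and $k$ is nonincreasing. So $1\le k\le w\le k(a)+1$ on $[y_0,b]$, and $w-k\le-w'/w$. Integrating, we find $\phi_{E-3}\ge e^{-d_{E+1}-C\sqrt E}$ on $[y_0,\infty)$. The mass of $u_0$ to the left of $y_0$ changes $\int e^{-d_E}du_0$ by a bounded factor only. The formula for $T$ now follows from \eqref{T}.

For bounded $y$, we have $d_E(y)=d_E(0)+O(\sqrt E)$, and $b_{E/2}\sqrt{E/2}\le d_E(0)\le b_E\sqrt E$. This gives the second statement.

If $f'=o(\sqrt f)$, then $d_E/E\to\infty$ uniformly on $\{f\le(1-\eps)E\}$, while $d_E=0$ on $\{f\ge E\}$. So $T=\liminf-E^{-1}\ln u_0(\{f\ge E\})$, which is the third statement.
\end{proof}

\subsection{The amplitude and the travel time}

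In this subsection and the next, we assume \eqref{mono}, and that $f'$ is regularly varying of index $p-1\in[-3,1]$ with $x^3f'\to\infty$. Then \eqref{scale} holds. Set
\[
D(m)=\int_0^m\sqrt{f(m)-f(z)}\,dz,\qquad\mathcal A(m)=\psi_m(0)e^{D(m)},
\]
and note that $D'=f'\tau$. The next lemma is a Liouville--Green estimate (see \cite{Ol}), arranged so that $f''$ does not appear.

\begin{lemma}\label{l:amp}
If $m\to\infty$ and $m'/m\to1$, then $\mathcal A(m')/\mathcal A(m)\to1$.
\end{lemma}

\begin{proof}
Write $E=f(m)$, $k=\sqrt{E-f}$ and $w=w_m$. Then $w'=k^2-w^2$ and $-\ln\mathcal A(m)=\int_0^m(w-k)$. By \eqref{wlow} and comparison, for $0\le z\le m$ and $\delta>0$,
\begin{equation}\label{wup}
k(z)\le w(z)\le\bar k\coth(\delta\bar k)\le\bar k+1/\delta,\qquad\bar k:=\sup_{[z-\delta,z]}k.
\end{equation}
We split the integral at a point $z_0\sim m/2$, the same for $m$ and $m'$.

On $[z_0,m]$, the Riccati equation gives
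\[
\int_{z_0}^m(w-k)=\frac12\ln\frac{w(z_0)}{w(m)}+\frac12\int_{z_0}^m\frac{(w-k)^2}w.
\]
Put $\ell=\ell(m)$ and $\zeta=(m-z)/\ell$. On this interval $\ell k$ is comparable to $\sqrt\zeta$. Taking $\delta=\ell$ in \eqref{wup}, we get $\ell(w-k)\le C\zeta^{-1/2}$ for $\zeta\ge1$. So, in the variable $\zeta$, the last integrand is $O(\zeta^{-3/2})$.

By \eqref{airy} and dominated convergence, that integral has a finite limit. Also $w(z_0)\sim k(z_0)$ and $\ell w(m)\to-\Ai'(0)/\Ai(0)$. By regular variation, the values of $\int_{z_0}^m(w-k)$ for $m$ and for $m'$ differ by $o(1)$.

On $[0,z_0]$ we differentiate in $E$. The derivative $\dot w=\partial_Ew=\psi_m^{-2}\int_{-\infty}^z\psi_m^2$ satisfies
\begin{equation}\label{wdot}
\dot w'+2w\dot w=1,\qquad0<\dot w(z)\le\tfrac12\big(E-f(z_+)\big)^{-1/2},
\end{equation}
where the inequality comes from \eqref{wlow}. On $[0,z_0]$ we have $k(z)\ge c/\ell(z)$, by \eqref{incr}. So \eqref{wup} with $\delta=\ell(z)$ gives $w\le Ck$. Therefore
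\[
0\le\frac1{2k}-\dot w=\frac{\dot w'}{2k}+\frac{(w-k)\dot w}k\le\frac{\dot w'}{2k}-C\frac{w'}{w^3}.
\]
Integrate over $[0,z_0]$, the first term by parts, using that $1/k$ increases. We obtain
\[
\Big|\partial_E\int_0^{z_0}(w-k)\Big|\le\frac C{k(z_0)^2}\le\frac C{mf'(m)}.
\]
Since $f(m')-f(m)=o(mf'(m))$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:tau}
We have $\tau(m)\sim I_p\sqrt{m/f'(m)}$. Suppose in addition that one of the following holds.
\begin{itemize}
\item[$(a)$] $p<2$, and \eqref{holder} holds with $\alpha>\frac12$.
\item[$(b)$] $p=2$, $f$ is as in Theorem~\ref{th:range}, and $f'(x)=o(x)$.
\end{itemize}
Then $\tau\to\infty$, $\tau'$ is eventually positive and regularly varying, and $\ell(m)\ll\sigma(m)\ll m$. In case $(a)$, $m\tau'\sim(1-\frac p2)\tau\to\infty$. In case $(b)$, $m\tau'\to\infty$ if $f'\ll x/(\ln x)^2$, and $m\tau'$ is bounded otherwise.
\end{lemma}

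\begin{proof}
Let $\Delta=f(m)-f(ms)$, so that $\tau=\frac m2\int_0^1\Delta^{-1/2}ds$. The ratio $\Delta/(mf'(m))$ tends to $\int_s^1z^{p-1}dz$ and is at least $c(1-s)$. The first claim follows by dominated convergence.

$(a)$ On the part $z>m/2$ of the integral defining $\tau$, take $f(z)$ as the variable. This gives an Abel integral whose density $1/f'$ is H\"older continuous of exponent larger than $\frac12$. It can therefore be differentiated, and with $k=\sqrt{f(m)-f}$ we find
\[
\tau'(m)=\frac1{2k(m/2)}-\frac{f'(m)}4\int_0^{m/2}\frac{dz}{k^3}+\frac14\int_{m/2}^m\frac{f'(z)-f'(m)}{k^3}\,dz.
\]
After the substitution $z=ms$ and multiplication by $\sqrt{mf'(m)}$, the last integrand is dominated by $C(1-s)^{\alpha-3/2}$. Hence $\sqrt{mf'}\,\tau'$ has a finite limit. By Karamata's theorem and the first claim, the limit is $(1-\frac p2)I_p$. It follows that $\sigma/m$ is of order $(m^3f')^{-1/4}$, and $\ell/\sigma$ is of order $(m^3f')^{-1/12}$. Both tend to zero.

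$(b)$ Let $L=x/f'\to\infty$ and $\vartheta=xL'/L=1-xf''/f'\to0$. The germ of $\vartheta$ is in the Hardy field, and $\int^\infty\vartheta\,dx/x=+\infty$. So $\vartheta$ is eventually positive, and the limit of $x\vartheta'/\vartheta$ can only be $0$. That is, $\vartheta$ is slowly varying. Differentiating under the integral sign,
\[
m\tau'(m)=\frac m4\int_0^1\Delta^{-3/2}\int_{ms}^m\vartheta f'\,dz\,ds.
\]
The inner integral is equivalent to $\vartheta(m)\Delta$, and bounded by $C\vartheta(m)mf'(m)(1-s)$. Therefore
\[
m\tau'\sim\tfrac12\vartheta\tau\sim I_2\,m(\sqrt L)'(m).
\]
So $\tau'$ has index $-1$, $\sigma$ has index $0$, and $\ell$ has index $-\frac13$. The square of $x(\sqrt L)'$ is in the Hardy field, so $x(\sqrt L)'$ has a limit. If this limit is infinite, then $\sqrt L\gg\ln x$. If it is finite, then $\sqrt L=O(\ln x)$.
\end{proof}

\subsection{The Gaussian profile}

\begin{proposition}\label{p:gauss}
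In cases $(a)$ and $(b)$ of Lemma~\ref{l:tau}, \eqref{gauss} holds for $u_0=\delta_0$. If $m\tau'(m)\to\infty$, it holds for all compactly supported $u_0$.
\end{proposition}

\begin{proof}
The solutions are global by Corollary~\ref{c:T}, and $u(t,\cdot)$ is a convex combination of the densities $P(t,y,\cdot)/h(t,y)$. It is thus enough to treat these, uniformly for bounded $y$. Write $X=X_t$ and, for large $m$,
\[
G(m):=G_{t,y}(m)=\mathcal B(m)e^{\Gamma(m)},\qquad\Gamma=tf-D,\qquad\mathcal B(m)=\frac{\mathcal A(m)}{\ell(m)}\,\frac{\psi_m(y)}{\psi_m(0)}.
\]

By \eqref{wdot}, $\partial_E\ln(\psi_m(y)/\psi_m(0))=O(f(m)^{-1/2})$. When $m$ moves by $O(\sigma(m))$, this logarithm moves by $O(\sigma f'/\sqrt f)$. Since $f(m)\ge cmf'(m)$,
\begin{equation}\label{memory}
\frac{(\sigma f')^2}f=\frac{f'}{f\tau'}\le\frac C{m\tau'}.
\end{equation}
So if $y=0$, or if $m\tau'\to\infty$, Lemma~\ref{l:amp} gives $\mathcal B(m+\xi\sigma(m))/\mathcal B(m)\to1$ as $m\to\infty$, locally uniformly in $\xi$. As $\Gamma'=f'\,(t-\tau)$, we deduce that
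\begin{equation}\label{locG}
G(X+\xi\sigma_t)/G(X)\to e^{-\xi^2/2}\quad\text{locally uniformly in }\xi.
\end{equation}

For the tails, fix a large $m_1$. Let $m\ge m_1$ with $|m-X|\ge2\sigma(m)$, and move from $m$ towards $X$ by one step of length $\sigma(m)$. Along this step, $|t-\tau|\ge(1-o(1))\sigma\tau'(m)$ by monotonicity of $\tau$, where $o(1)$ refers to $m\to\infty$. So $\Gamma$ increases by at least $1-o(1)$, and both $G$ and $\sigma G$ are multiplied by at least $2$. Iterating,
\begin{equation}\label{tailG}
\frac{G(m)}{G(X)}+\frac{\sigma(m)G(m)}{\sigma_tG(X)}\le C\exp\Big(-c\Big|\int_X^m\frac{dz}{\sigma(z)}\Big|\Big),\qquad m\ge m_1.
\end{equation}
Taking $m=m_1+1$ shows that $e^{tf(m_1)}$ is negligible compared with $G(X)$ and with $\sigma_tG(X)$. Hence $\|G\|_{L^1}\sim\sqrt{2\pi}\,\sigma_tG(X)$. By Proposition~\ref{p:kernel} and \eqref{Glow},
\[
h(t,y)\sim\bar\kappa\sqrt{2\pi}\,\sigma_tG(X).
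\]

It remains to evaluate \eqref{max} at $z=X+\xi\sigma_t$. The part $m\le m_1$ is at most $e^{tf(m_1)}(4\pi t)^{-1/2}=o(G(X))$. We write the other part as $\int\ell(m)K_{t,y}(m,z)\,dr(m)$. By \eqref{Kbound} and \eqref{decay}, its integrand is at most $CG(m)e^{-c(r(m)-r(z))}$.

Let $\xi$ be bounded. Since $\ell\ll\sigma$, \eqref{locG} shows that Lemma~\ref{l:local}$(ii)$ applies at $r(m)=r(z)+\zeta$, for each $\zeta>0$. By dominated convergence, $P(t,y,z)/G(X)=\bar\kappa e^{-\xi^2/2}+o(1)$.

Let $|\xi|\ge A$. Then either $|m-X|\ge A\sigma_t/2$, and we use \eqref{tailG}, or $r(m)-r(z)\to\infty$. So $P(t,y,z)/G(X)\le Ce^{-cA}+o(1)$. This proves \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
Property \eqref{gauss} and the equivalents \eqref{speed} follow from Proposition~\ref{p:gauss} and Lemma~\ref{l:tau}$(a)$. The counterexample is given in Appendix~\ref{a:split}.
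\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
The functions $x^3f'$, $f'/x$ and $xf''/f'$ have limits at $+\infty$. If $x^3f'$ is bounded, $(ii)$ fails by Appendix~\ref{a:flat}. If $f'/x\not\to0$, it fails because $T<\infty$, by Corollary~\ref{c:T}. In both cases $(i)$ fails too.

In the remaining case, $xf''/f'\to p-1$ for some $p\in[-2,2]$. If $p<2$, then $(i)$ is true and \eqref{holder} holds with $\alpha=1$, so Proposition~\ref{p:gauss} gives \eqref{gauss}. If $p=2$ and $(i)$ is true, we conclude in the same way by Lemma~\ref{l:tau}$(b)$.

Suppose finally that $p=2$ and $(i)$ is false, so that $m\tau'$ is bounded. If $(ii)$ were true, then by Theorem~\ref{th:formula} the normalized densities $G_{t,0}$ and $G_{t,1}$ would merge in $L^1$. The first is asymptotically Gaussian with parameters $X_t$ and $\sigma_t$, by Proposition~\ref{p:gauss}. By \eqref{wup} with $\delta=1$,
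\[
\frac{G_{t,1}(m)}{G_{t,0}(m)}=\exp\int_0^1w_m=\exp\big(\sqrt{f(m)}+o(1)\big).
\]
The left-hand side of \eqref{memory} is now equivalent to $2/(m\tau')$, so it stays away from zero. Therefore the values of the above ratio on $X_t+\sigma_t[1,2]$ exceed its values on $X_t-\sigma_t[1,2]$ by a fixed factor larger than one. The two densities cannot merge.
\end{proof}

\section{Brief summary}\label{s:sum}

The two phenomena found in \cite{AC14} do not depend on exact solvability. The extinction time is the exponential rate at which the initial datum, tested against stationary subsolutions, decays with the fitness level. For global solutions, mutations amount in the long run to a fixed transformation of the initial datum, after which selection acts alone. The result is a universal Gaussian between the thresholds $f'=x^{-3}$ and $f'=x/(\ln x)^2$, provided that $f$ is smoother than $C^{3/2}$ on large scales.

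Unlike the formula of \cite{AC14}, ours is only asymptotic, and we give no rate of convergence. We have not determined the optimal form of \eqref{tail} when $\inf f'=0$. The proofs are specific to dimension one.

\appendix

\section{Fitness that saturates too fast}\label{a:flat}

Assume \eqref{mono} and $f'=O(x^{-3})$, and let $u_0=\delta_0$. We show that $u(t,\cdot)$ approaches no family of Gaussians in $L^1$. After subtracting $f(+\infty)$, we have $f\le0$ on $\R$, $f\le-c$ on $(-\infty,0]$, and $f\ge-C(1+x)^{-2}$ on $[0,\infty)$.

By scaling and the Markov property on dyadic intervals, the event that $B$ stays in a fixed bounded set on $[0,1]$, and above $\sqrt s$ for $s\in[1,t]$, has probability at least a negative power of $t$. On this event $\int_0^tf(B)\ge-C-C\ln t$. So $t^\nu Z(t)\to\infty$ for some $\nu>0$. We can then choose $t_n\to\infty$ such that
\[
Z(s)\le(t_n/s)^\nu Z(t_n),\qquad0<s\le t_n.
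\]
This has three consequences.
\begin{itemize}
\item From $Z(s)-Z(t_n)\ge c\int_s^{t_n}\int_{x<0}v$, letting $s\uparrow t_n$, we get $\int_{x<0}u(t_n)\le C/t_n$.
\item From $v(t)\le e^{(t/2)\partial_{xx}}v(t/2)$, we get $\|u(t_n)\|_{L^\infty}\le Ct_n^{-1/2}$.
\item For an integer $j>\nu$, the moment $\mathcal M=\int x^{2j}v$ satisfies $\mathcal M'\le C\mathcal M^{1-1/j}Z^{1/j}$. Hence $\mathcal M(t_n)^{1/j}\le C\int_0^{t_n}Z^{1/j}$, and $\int x^{2j}u(t_n)\le Ct_n^j$.
\end{itemize}
Suppose that $u(t_n)$ is close in $L^1$ to a Gaussian with mean $a_n$ and variance $b_n^2$. The first point gives $a_n/b_n\to+\infty$, and the second gives $b_n\ge c\sqrt{t_n}$. So $a_n/\sqrt{t_n}\to\infty$, which contradicts the third point.

\section{A splitting solution at the regularity $C^{3/2}$}\label{a:split}

Let $f=\gamma^{-1}$, where $\gamma$ is smooth, $\gamma'>0$, $\gamma(s)=s$ for $s\le0$, and
\[
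\gamma'(s)=1+s^{-1/4}\cos\sqrt s\quad\text{for }s\ge16.
\]
Then $f'\to1$, so \eqref{mono} and \eqref{scale} hold. For large $E$ and $E/4\le s\le E$,
\[
|\gamma'(E)-\gamma'(s)|\le CE^{-1/4}\min\Big(1,\frac{E-s}{\sqrt E}\Big)\le C\Big(\frac{E-s}E\Big)^{1/2}.
\]
This gives \eqref{holder} with $\alpha=\frac12$.

Take $u_0=\delta_0$, and use $E=f(m)=\lambda^2$ as the variable, so that $dD/dE=\tau$. Since $0\le w-k\le-w'/w$, we have $1\ge\mathcal A(m)\ge w_m(m)/w_m(0)\ge cE^{-1/2}$ for large $E$. By Theorem~\ref{th:formula}, $u(t)$ is therefore close in $L^1$ to a law whose density in $E$ is
\[
U_t(E)\propto\exp\big(tE-D(E)+O(\ln(2+E))\big),
\]
with an error term that does not depend on $t$. The endpoint asymptotics of a Fourier integral \cite{Ol} give
\begin{align*}
\tau(E)=\frac12\int_0^E\frac{\gamma'(s)\,ds}{\sqrt{E-s}}
&=\lambda+\sqrt\lambda\int_0^1\frac{\sqrt s\,\cos(\lambda s)}{\sqrt{1-s^2}}\,ds+o(1)\\
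&=\lambda+\sqrt{\frac\pi2}\,\cos\Big(\lambda-\frac\pi4\Big)+o(1).
\end{align*}
In particular $\tau=\lambda+O(1)$, so $U_t$ concentrates on a set $\{|\sqrt E-t|\le C\}$, whose length is $O(t)$.

Let $\lambda_n=2\pi n+\frac{3\pi}4$. As $\sqrt{\pi/2}>1$, the main term of $\tau$ has derivative at most $-c$ in $\lambda$ on an interval $|\lambda-\lambda_n|\le\delta$. Put $h_n=\delta\lambda_n/2$ and $J_n=[\lambda_n^2-h_n,\lambda_n^2+h_n]$. For $E\in J_n$ and large $n$,
\[
D(E+h_n)+D(E-h_n)-2D(E)=\int_E^{E+h_n}\big(\tau(s)-\tau(s-h_n)\big)ds\le-c\lambda_n.
\]
Hence $U_t(E)\le e^{-c\lambda_n}\big(U_t(E-h_n)+U_t(E+h_n)\big)$ on $J_n$. So $J_n$ has mass $o(1)$, uniformly in $t$.

By continuity in $t$, there is $t_n=\lambda_n+O(1)$ for which $\lambda_n^2$ is the median of $U_{t_n}$. Then $u(t_n)$ is concentrated on an interval of length $O(t_n)$, and has mass $\frac12+o(1)$ on each side of an almost empty interval of length at least $ct_n$. No sequence of Gaussians has these properties.

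\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{AC14} M. Alfaro and R. Carles, \emph{Explicit solutions for replicator-mutator equations: extinction versus acceleration}, SIAM J. Appl. Math. 74 (2014); arXiv:1405.2768.

\bibitem{AC17} M. Alfaro and R. Carles, \emph{Replicator-mutator equations with quadratic fitness}, Proc. Amer. Math. Soc. 145 (2017); arXiv:1611.06119.

\bibitem{AV} M. Alfaro and M. Veruete, \emph{Evolutionary branching via replicator-mutator equations}, J. Dynam. Differential Equations 31 (2019); arXiv:1802.00501.

\bibitem{BKR} A. A. Balkema, C. Kl\"uppelberg and S. I. Resnick, \emph{Limit laws for exponential families}, Bernoulli 5 (1999), 951--968.

\bibitem{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts, \emph{Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential}, Stochastic Process. Appl. 125 (2015); arXiv:1203.0513.

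\bibitem{Bi} V. N. Biktashev, \emph{A simple mathematical model of gradual Darwinian evolution: emergence of a Gaussian trait distribution in adaptation along a fitness gradient}, J. Math. Biol. 68 (2014); arXiv:1102.0272.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{CFS} E. Cs\'aki, A. F\"oldes and P. Salminen, \emph{On the joint distribution of the maximum and its location for a linear diffusion}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), 179--194.

\bibitem{GHMR} M.-E. Gil, F. Hamel, G. Martin and L. Roques, \emph{Mathematical properties of a class of integro-differential models from population genetics}, SIAM J. Appl. Math. 77 (2017).

\bibitem{Gr} P. Groeneboom, \emph{Brownian motion with a parabolic drift and Airy functions}, Probab. Theory Related Fields 81 (1989), 79--109.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

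\bibitem{Ro} M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. 93 (1983), 297--311.

\bibitem{RVY} B. Roynette, P. Vallois and M. Yor, \emph{Limiting laws associated with Brownian motion perturbed by normalized exponential weights, I}, Studia Sci. Math. Hungar. 43 (2006); arXiv:math/0510550.

\bibitem{Si} B. Simon, \emph{A Feynman--Kac formula for unbounded semigroups}, arXiv:math-ph/9907022.

\bibitem{SY} M. Smerlak and A. Youssef, \emph{Limiting fitness distributions in evolutionary dynamics}, J. Theoret. Biol. 416 (2017); arXiv:1511.00296.

\bibitem{TLK} L. S. Tsimring, H. Levine and D. A. Kessler, \emph{RNA virus evolution via a fitness-space model}, Phys. Rev. Lett. 76 (1996), 4440--4443.

\end{thebibliography}

\end{document}
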